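\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact hierarchy of collective states in a networked population\\
competing for a limited resource}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the large-population dynamics of the Binary Agent Resource model, for every memory $m$, on random networks of growing mean degree. Starting from a history free of over-use, we find exactly $2^m-1$ periodic states between the efficient and the fair regimes, and obtain their periods, success-rates and boundaries in closed form. All obey one law: a string of $m+1$ outcomes containing $j$ over-uses has frequency proportional to $\max(\theta-j,0)$, for an explicit $\theta$. At finite mean degree we obtain the full phase diagram for $m\le2$, and all but a shrinking strip of it for larger $m$.
\end{abstract}

\maketitle

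How many kinds of collective behavior can a competitive population display as links are added between its members? Can one tell in advance, from the number of links and the amount of resource, which kind will appear? The Binary Agent Resource (B-A-R) model, a descendant of the El Farol Problem and the Minority Game \cite{arthur,challet}, is a natural setting for these questions. Gourley {\em et al.} \cite{gourley} found that links carry a well-resourced population from an Efficient State E, through Intermediate States, to a Fair State F which follows an Eulerian Trail \cite{jefferies}. Their three success-rate formulae correspond to memory $m=1$ and two strategies per agent. Lo {\em et al.} \cite{lo} proposed an estimate for the boundary of State F. For unconnected agents, Chan {\em et al.} \cite{chan1,chan2} derived the $m$ states having one over-use per period, after assuming the form of the cycle. At $m=3$ they also found `higher states' of periods 17 and 23, and they noticed that the outcome statistics depend only on the number of over-uses in the history. To our knowledge these higher states have no general theory.

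Here we provide one. When the mean degree grows with the population we determine every state and every transition, for any memory (Result 1). We then treat finite mean degree with an arbitrary degree distribution (Result 2), and arbitrary initial histories (Result 3). In contrast to Refs.~\cite{gourley,lo,chan1,chan2}, we prove for general $m$ that the population reaches the cycles we describe.

The model \cite{gourley} has $N$ agents, each of whom either accesses a resource or abstains at each timestep. The outcome is 0 if more than $L$ agents access it, and the abstainers then win. Otherwise the outcome is 1 and the others win. A strategy assigns an action to each of the $P=2^m$ {\em histories} of $m$ outcomes, and gains (loses) a point whenever that action wins (loses). Every agent holds $S\ge2$ independent, uniformly random strategies. An agent's {\em pool} consists of these and the strategies of its neighbors. It plays a highest-scoring member of the pool, breaking ties uniformly at random. We take $N\to\infty$ at fixed $m$ and $S$, with $L<N$ and $\liminf L/N>1/2$, and form long-time averages afterwards. Scores start at zero. Except where stated, the initial history is $1^m=11\cdots1$.

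A {\em word} is a string of $m+1$ consecutive outcomes, and $\zeta$ denotes the number of 0's in a word or history. Write $(y)_+=\max(y,0)$. For integers $J,k\ge1$, we say that the population is in {\em State} $(J,k)$ if the outcome series is eventually periodic and each word with $\zeta=j$ occurs
\begin{equation}
k\,(\theta-j)_+\ \text{ times per period},\qquad \theta=J+\frac1k .
\label{law}
\end{equation}
The period $T$ and the fraction $\phi$ of 1's are then
\begin{equation}
\begin{split}
T&=k\sum_j\binom{m+1}{j}(\theta-j)_+ ,\\
\phi&=\frac kT\sum_j\binom mj(\theta-j)_+ .
\end{split}
\label{period}
\end{equation}
In State E every outcome is 1. In State F every word occurs once per period.

Consider a random network with link probability $p$ and $d=Np\to\infty$. Put $\Delta=N-L$ and suppose that $\ln(N/\Delta)/d\to\alpha\in[0,\infty]$. Let $u(q)=1-(1-q)^S$, and define $r\in[0,1]$ by $u(r)=\min(\alpha,1)$. We exclude the finitely many values $r=i/2^P$ with $1\le i\le2^{P-1}$. Finally put $C_J=\binom mJ$, $n_J=C_0+\dots+C_J$ and
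\begin{equation}
q_{J,k}=2^{-n_J}\sum_{i=0}^{k}\binom{C_J}{i} .
\label{q}
\end{equation}
Since $q_{J,C_J}=q_{J-1,0}$, the intervals $(q_{J,k-1},q_{J,k})$ with $1\le J\le m$ and $1\le k\le C_J$ tile $(2^{-P},1/2)$. There are $2^m-1$ of them.

{\em Result 1. If $r>1/2$ the population is in State E, with mean success-rate $1$. If $q_{J,k-1}<r<q_{J,k}$ it is in State $(J,k)$, and all but $o(N)$ agents have the success-rate $\phi$ of Eq.~(\ref{period}). If $r<2^{-P}$ it is in State F, with mean success-rate $1/4$.}

To leading order, the transitions therefore lie at
\begin{equation}
p_{J,k}=\frac{\ln[N/(N-L)]}{N\,[1-(1-q_{J,k})^S]} .
\end{equation}
The first Intermediate State has success-rate $(2m+1)/(2m+2)$. The last has period $2^m(m+1)$ and success-rate $(m+2)/(2m+2)$, more than twice that of its neighbor, State F. Table~\ref{tab} lists the case $m=3$. Equation~(\ref{law}) reproduces every word count which Chan {\em et al.} measured for the states 7/8, 6/7, 5/6, 17/23 and 12/17 of the unconnected model (Table IV of Ref.~\cite{chan2}). The states 22/29 and 20/32 do not appear there.

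\begin{table}
\caption{All states for $m=3$, in order of increasing connectivity. The counts refer to one period and to a single word with $\zeta=0,1,2,3,4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
State & Range of $r$ & Word counts & Success-rate\\ \hline
E & above $1/2$ & $1,0,0,0,0$ & $1$\\
$(1,3)$ & $(7/16,\,1/2)$ & $4,1,0,0,0$ & $7/8$\\
$(1,2)$ & $(1/4,\,7/16)$ & $3,1,0,0,0$ & $6/7$\\
$(1,1)$ & $(1/16,\,1/4)$ & $2,1,0,0,0$ & $5/6$\\
$(2,3)$ & $(7/128,\,1/16)$ & $7,4,1,0,0$ & $22/29$\\
$(2,2)$ & $(1/32,\,7/128)$ & $5,3,1,0,0$ & $17/23$\\
$(2,1)$ & $(1/128,\,1/32)$ & $3,2,1,0,0$ & $12/17$\\
$(3,1)$ & $(1/256,\,1/128)$ & $4,3,2,1,0$ & $20/32$\\
F & below $1/256$ & $1,1,1,1,1$ & $1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

The proof has three steps. The first replaces the agents by a deterministic rule. Let $e(\omega)$ count the occurrences of the word $\omega$ so far, and for each history $\mu$ put $x_\mu=e(\mu1)-e(\mu0)$. Encode a strategy as $\xi\in\{0,1\}^P$, with $\xi_\mu=1$ if it abstains after $\mu$. Its score is $\sum_\mu x_\mu-2\xi\cdot x$, so agents choose the lowest {\em cost} $\xi\cdot x$. With $\xi$ uniformly random, the rule at history $\mu$ is
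\begin{equation}
\text{outcome }0\iff\rho_\mu(x)\equiv\Pr(\xi\cdot x<x_\mu)>r .
\label{rule}
\end{equation}
It keeps $x\ge0$, since $x_\mu=0$ gives outcome 1. (Inequalities between vectors are componentwise.) We claim that for some $\epsilon>0$, with probability tending to one, the first $\exp(N^\epsilon)$ outcomes obey Eq.~(\ref{rule}).

There are only finitely many histories and rankings of the strategies, so fix one of each. By a union bound over time, it is enough to show that, with high probability over links and strategies, the tie-breaks violate the rule with probability at most $\exp(-N^{2\epsilon})$. Write $\rho=\rho_\mu(x)$, and note that outcome 0 means fewer than $\Delta$ abstainers.

If $\rho=0$ then $x_\mu=0$, and half of the zero-cost strategies abstain. Almost all pools are large, so the law of large numbers gives $(1/2+o(1))N$ expected abstainers. Hoeffding's inequality for the independent tie-breaks then gives outcome 1.

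If $\rho>r$, let $V$ be the set of agents holding a strategy of cost below $x_\mu$. Abstaining costs at least $x_\mu$, so no neighbor of $V$ abstains. The expected number of agents with no neighbor in $V$ is $N[1-pu(\rho)]^{N-1}$. This is $o(\Delta)$ because $u(\rho)>\alpha$. By Markov's inequality the outcome is 0, whatever the tie-breaks.

If $0<\rho<r$, then $u(\rho)<\alpha$ and $d=O(\ln N)$. We have $|V|=(u(\rho)+o(1))N$. A positive fraction of agents hold only the strategy which abstains at $\mu$ alone. Let $W$ consist of those among them with no neighbor in $V$. Given the strategies, $|W|$ is binomial with diverging mean $N\exp[-d(u(\rho)+o(1))]$. An agent in $W$ of degree $d_i$ abstains with probability at least $1/(d_i+1)$. By Markov's inequality the average degree in $W$ is at most $d^2$ with high probability. Convexity then gives at least $|W|/(d^2+1)$ expected abstainers. For fixed $\gamma\in(u(\rho)/\alpha,1)$ this exceeds $\Delta^\gamma N^{1-\gamma}$, which is at least $\max(2\Delta,N^{1-\gamma})$ for large $N$. Chernoff's bound gives outcome 1, and the claim follows.

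The second step identifies word counts which the dynamics must hit exactly. The outcome series is a path on the de Bruijn graph, whose nodes are histories and whose edges are words. For integers $J,M\ge1$ and $0\le b\le M$, define
\begin{equation}
E_{M,b}(\omega)=\begin{cases}[J-\zeta(\omega)]M+b,&\zeta(\omega)\le J,\\ 0,&\zeta(\omega)>J.\end{cases}
\end{equation}
These counts are {\em balanced}, meaning that inflow equals outflow at each node, because the incoming words $0\mu,1\mu$ have the same $\zeta$ as the outgoing words $\mu0,\mu1$. The corresponding vector $x=X_{M,b}$ equals $M$ where $\zeta<J$, equals $b$ where $\zeta=J$, and vanishes elsewhere. By the {\em cap-$M$ rule} we mean that the outcome at $\mu$ is 0 exactly when $x_\mu=M$.

{\em Lemma. Suppose a path from $1^m$ has $e\le E_{M,b}$ and $x\le M$. Then (i) its current history $\mu$ has either $\zeta<J$, or $\zeta=J$ and $x_\mu<b$; and (ii) if continued by the cap-$M$ rule, it reaches $e=E_{M,b}$ and is then at $1^m$.}

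We use the least-action and last-exit arguments known for rotor walks \cite{rotor,abelian}; the cap-1 rule is such a walk, and its tours are related to greedy universal cycles \cite{greedy}. Put $\delta=E_{M,b}-e\ge0$. If $\zeta(\mu)<J$ then $\delta(\mu1)-\delta(\mu0)=M-x_\mu$, and otherwise $\delta(\mu0)=0$. Hence $\delta(\mu0)\le\delta(\mu1)$ everywhere. Call $\mu$ {\em exhausted} if $\delta(\mu1)=0$, so that $\delta$ vanishes on both of its exits. A path standing at $\mu\ne1^m$ has entered $\mu$ once more than it has left it. Since $E_{M,b}$ is balanced, $\mu$ is not exhausted, which proves (i).

At a node which is not exhausted, the rule picks a word with $\delta>0$. Indeed it picks $\mu0$ only if $x_\mu=M$, and then $\delta(\mu0)=\delta(\mu1)$. So the hypotheses persist until the path stands at an exhausted node, which must be $1^m$. At that moment $\delta$ is balanced, so it vanishes on all words entering an exhausted node. Thus $\mu$ is exhausted whenever the word $\mu1$ leads to an exhausted node. Repeated 1's lead from every node to $1^m$, so $\delta=0$. This proves (ii).

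The third step solves Eq.~(\ref{rule}). Let {\em stage $M$} consist of the times at which the largest value yet attained by any component of $x$ is $M$. Let $y\le M-1$ be the value of $x$ just before stage $M\ge1$ opens. The outcome then was 1 at a component equal to $M-1$, so $\Pr(\xi\cdot y<M-1)\le r$. Whenever $x\ge y$ and $x_\mu\le M-1$, we have
\begin{equation}
\rho_\mu(x)\le\Pr(\xi\cdot y<M-1)\le r .
\label{cap}
\end{equation}
A component can therefore fall only from $M$ to $M-1$, and this preserves $x\ge y$. Hence stage $M$ follows the cap-$M$ rule until an outcome 1 at some $x_\mu=M$ closes it.

Now let $q_{J,k-1}<r<q_{J,k}$. We have $\Pr(\xi\cdot X_{M,b}<M)=2^{-n_{J-1}}\Pr(bI<M)$, where $I$ is binomial with parameters $C_J$ and $1/2$. This is at least $q_{J,k}$ if $M>kb$, and at most $q_{J,k-1}$ otherwise. So
\begin{equation}
\Pr(\xi\cdot X_{M,b}<M)>r\iff M>kb .
\label{test}
\end{equation}
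Put $b_M=\lceil M/k\rceil$. We show by induction that every stage $M\ge1$ occurs, and opens with $e\le E_{M,b_{M-1}}$. This holds for $M=1$, since the first word is $1^{m+1}$. If it holds for $M$, then by the Lemma $e\le E_{M,b_M}$ until either the stage closes or equality is reached. In the latter case Eq.~(\ref{test}) closes the stage at once. By (i) the closing word has $\zeta<J$, and on such words $E_{M+1,b_M}\ge E_{M,b_M}+1$. Stage $M+1$ therefore opens with $e\le E_{M+1,b_M}$, as required.

In particular, stage $M=kb+1$ opens with $e\le E_{M,b}$. As long as this inequality holds in that stage, $x\le X_{M,b}$. By Eq.~(\ref{test}), any history with $x_\mu=M$ then has $\rho_\mu(x)>r$, so the stage cannot close. By the Lemma the path passes, for every $b\ge0$, through the exact counts
\begin{equation}
e=E_{kb+1,b}=E_{1,0}+b\,E_{k,1} .
\label{exact}
\end{equation}
Since $E_{k,1}=k(\theta-\zeta)_+$, each block of $T$ steps between these times obeys Eq.~(\ref{law}). Within block $b$, the vector $x-bX_{k,1}$ starts at $X_{1,0}$ and stays in a fixed finite set. For each member of that set, the ranking of strategies is independent of $b$ once $b$ is large. The blocks are thus eventually identical, and the population is in State $(J,k)$.

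From $b=1$ onwards every visited history has $x_\mu\ge1$, so every zero-cost strategy accesses the resource. All but $o(N)$ pools contain the strategy $\xi=0$. Their owners win exactly when the outcome is 1, which gives the success-rate $\phi$. If $r>1/2$ all outcomes are 1, because $\rho_\mu\le1/2$, and the same agents win at every step after the first.

If $r<2^{-P}$, then $x_\mu>0$ implies $\rho_\mu>r$, so the cap-1 rule holds forever. Apply the Lemma with $M=b=1$, first for $J=m$ and then for $J=m+1$. At both resulting times the history is $1^m$ and every $x_\mu$ is 1, and in between each word occurs once. This is State F. Half of its steps have $x_\mu=0$ and $N/2+o(N)$ winners, and the rest have $o(N)$ winners. The mean success-rate is $1/4$, which completes the proof of Result 1.

We turn to finite connectivity, with $L/N\to\ell\in(1/2,1)$. Take any sequence of networks whose degree distribution converges and whose degrees satisfy $\sum_i(d_i+1)^2=o(N^2)$. As noted in Ref.~\cite{lo}, agent $i$ effectively holds $K=S(d_i+1)$ strategies. Let $G(z)=\langle z^K\rangle$ in the limit. A random network with $p=c/N$ has $G(z)=z^S\exp[-c(1-z^S)]$. Conditioning on the lowest cost $h$ in a pool, the probability of accessing the resource at history $\mu$ is
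\begin{equation}
\begin{split}
f_\mu(x)=\sum_h&\big[G(\Pr(\xi\cdot x\ge h))-G(\Pr(\xi\cdot x>h))\big]\\
&\times\Pr(\xi_\mu=0\mid\xi\cdot x=h) .
\end{split}
\label{f}
\end{equation}
This takes finitely many values, and we exclude them as values of $\ell$. Changing the strategies of agent $i$ affects at most $d_i+1$ agents. By the Efron--Stein inequality, the expected attendance given the strategies is therefore $(f_\mu+o(1))N$ with high probability. Hoeffding's inequality and the same union bound as before give the rule
\begin{equation}
\text{outcome }0\iff f_\mu(x)>\ell .
\label{rule2}
\end{equation}
Again $x\ge0$, since $f_\mu=1/2$ when $x_\mu=0$. The mean success-rate is the time average of $f_\mu$ at outcomes 1 and $1-f_\mu$ at outcomes 0.

Let $\chi_B$ be the indicator vector of a set $B$ of $n$ histories. For $\mu\in B$, symmetry shows that $n[1-f_\mu(\chi_B)]$ is the mean lowest cost in a pool. Hence $f_\mu(\chi_B)$ equals
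\begin{equation}
\ell_n=1-\frac1n\sum_{i=1}^nG\Big(2^{-n}\sum_{j\ge i}\binom nj\Big) .
\end{equation}
Also let $\Gamma(s)$ be the value of $f_{1^m}$ when $x$ equals $s$ at $1^m$, equals 1 where $\zeta=1$, and vanishes elsewhere.

{\em Result 2. The numbers $\ell_n$ decrease strictly with $n$, and the following hold for every such network.}

{\em (a) If $\ell>\ell_1$, the population is in State E.}

{\em (b) If $\ell_{m+1}<\ell<\ell_1$, it is in State $(1,k)$, where $1\le k\le m$ is fixed by $\Gamma(k-\frac12)<\ell<\Gamma(k+\frac12)$.}

{\em (c) If $\ell_{n}<\ell<\ell_{n-1}$ with $n=n_J$ and $1\le J\le m$, it is in State $(J,1)$.}

{\em (d) If $\ell<\ell_P$, it is in State F.}

The proof rests on convexity. Let $\Phi(x)$ be the mean, over pools, of the largest value of $(1-\xi)\cdot x$ in the pool. A strategy chosen to be best for $x$ cannot beat the best for $y$, so
\begin{equation}
f(x)\cdot x=\Phi(x),\qquad f(x)\cdot y\le\Phi(y) .
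\label{convex}
\end{equation}
Also $\Phi$ is symmetric under permutations of the histories, and $\Phi(\chi_B)=n\ell_n$. Subadditivity of the maximum, applied to $(n-1)\chi_B=\sum_{\nu\in B}\chi_{B\setminus\nu}$, gives $\ell_n\le\ell_{n-1}$. The inequality is strict because it is strict for a pool made of two different strategies which each access at a single history of $B$.

We need two further bounds. Taking $y$ to be $x$ with two components exchanged shows that $x_\mu\le x_\nu$ implies $f_\mu\le f_\nu$; the case of equality is symmetry. Taking $y=\chi_B$ then gives
\begin{equation}
f_\mu(x)\le\ell_n\quad\text{if }\mu\in B\text{ and }x_\mu=\min_{\nu\in B}x_\nu .
\label{low}
\end{equation}
For $M\ge0$ and a proper subset $H$ of $B$, we also have
\begin{equation}
f_\mu(M\chi_B+\chi_H)\ge\ell_{n-1}\quad\text{if }\mu\in H .
\label{high}
\end{equation}
To see this, pick $\nu\in B\setminus H$ and put $f^*=f(\chi_B-\frac12\chi_\nu)$. A strategy which is best for this vector is best for both $\chi_B$ and $\chi_{B\setminus\nu}$. So $f^*\cdot\chi_B=n\ell_n$, and by symmetry $f^*=\ell_{n-1}$ on $B\setminus\nu$. For $x=M\chi_B+\chi_H$, Eq.~(\ref{convex}) now gives
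\[
Mn\ell_n+|H|f_\mu(x)\ge\Phi(x)\ge f^*\cdot x=Mn\ell_n+|H|\ell_{n-1},
\]
which is Eq.~(\ref{high}).

Part (a) follows from Eq.~(\ref{low}) with $n=1$. In part (d) every $\ell_n$ with $n\le P$ exceeds $\ell$, so the cap-1 rule holds forever and gives State F as above.

For (b), Eq.~(\ref{convex}) implies $[f(x)-f(y)]\cdot(x-y)\ge0$, so $\Gamma$ is nondecreasing. For $s>0$ the ranking changes only at $s=1,\dots,m$. Moreover $\Gamma(1)=\ell_{m+1}$, and $\Gamma(s)=\ell_1$ for $s>m$. Suppose the path is at $1^m$ and all histories with $\zeta=1$ have $x=b$. If $b=0$, outcome 0 occurs when $x_{1^m}$ reaches 1. If $b\ge1$, it occurs when $x_{1^m}$ reaches $kb+\eta$, where $\eta=1$ if $\Gamma(k)<\ell$ and $\eta=0$ otherwise. Since $\eta=1$ when $k=1$, this outcome always leaves $x_{1^m}\ge b$. By Eq.~(\ref{low}), the $m$ histories with $\zeta=1$ then give outcome 1 in turn. The path returns to $1^m$ with $b$ raised by one. For $b\ge1$ it needs $k+1$ further 1's to reach the new threshold, which is State $(1,k)$.

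For (c), let $B=\{\mu:\zeta(\mu)\le J\}$. Suppose the path is at $1^m$ with $x=M\chi_B$, as it is initially with $M=0$. By Eqs.~(\ref{low}) and (\ref{high}), the increments of $x$ obey the cap-1 rule while the path stays in $B$ and $x\ne(M+1)\chi_B$. Apply the Lemma to the new word counts, with target $E_{1,1}$. It keeps the path in $B$, so we need only check that $x$ cannot equal $(M+1)\chi_B$ while $\delta\ne0$. If it did, then $\delta(\mu0)=\delta(\mu1)$ for every $\mu$. At nodes other than $1^m$ the outflow of $\delta$ is at least its inflow, so outcome 0 would lead from any non-exhausted node to another. Iterating gives $\delta(0^{m+1})>0$, whereas $E_{1,1}(0^{m+1})=0$. The path thus returns to $1^m$ with new counts $E_{1,1}$ and $x=(M+1)\chi_B$, and the same block repeats. This is State $(J,1)$, and Result 2 is proved.

For $m\le2$ these cases cover the whole phase diagram. For $m=1$, the four steps of State $(1,1)$ have winning fractions $\ell_2$, $1-\ell_1$, $\ell_2$ and $2\ell_2-\ell_1$. Those of State F have $1-\ell_2$, $1-\ell_1$, $1/2$ and $1/2$. The three mean success-rates are therefore
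\begin{equation}
\begin{split}
w_{\rm E}&=1-G(\tfrac12),\\
w_{(1,1)}&=\tfrac34-\tfrac12\big[G(\tfrac34)-G(\tfrac12)+G(\tfrac14)\big],\\
w_{\rm F}&=\tfrac14+\tfrac18\big[G(\tfrac34)+2G(\tfrac12)+G(\tfrac14)\big].
\end{split}
\end{equation}
For a random network with $S=2$, these are the large-$N$ forms of Eqs.~(5)--(7) of Ref.~\cite{gourley}. Part (b) extends the single-over-use states of Ref.~\cite{chan1} to all these networks and proves the cycle assumed there. Parts (c) and (d) show that the estimate $\ell=\ell_P$ of Ref.~\cite{lo} is the exact edge of State F for our initial history, and identify the state beyond it. For $m=3$, $S=2$ and no links, that state is 20/32, in the narrow window $0.598\lesssim\ell\lesssim0.605$.

For $m\ge3$, Result 2 leaves $m-2$ intervals of $\ell$ undetermined. They all lie below $\ell_{m+1}$. The largest of $K$ centered sums of $n$ fair bits has mean at most $\sqrt{(n/2)\ln K}$. If the limiting mean degree is $c$, Jensen's inequality therefore gives
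\begin{equation}
\ell_{m+1}-\frac12\le\sqrt{\frac{\ln[S(1+c)]}{2(m+1)}} ,
\end{equation}
so the undetermined strip shrinks to zero as $m$ grows.

The boundaries can depend on the initial history. Take $m=2$ and $\ell_4<\ell<\ell_3$. From the history 11 the population enters State $(2,1)$, of period 12. From 00 the cap-1 rule repeats the series 11101000, with never more than three nonzero components of $x$. It therefore agrees with Eq.~(\ref{rule2}), and the population stays in State F. This is one way in which runs with equal parameters can fall into separate groups, an effect seen in Ref.~\cite{gourley}. The linear law itself is more robust.

{\em Result 3. Take any initial history, either in the setting of Result 1 or in that of Result 2 with $S=2$ and no links. If the word frequencies converge, then they are either uniform or proportional to $(\theta-\zeta)_+$ for some $\theta$.}

In particular this holds for every periodic state reached in the model simulated in Refs.~\cite{chan1,chan2}, at any $m$. It explains the dependence on $\zeta$ alone that was observed there.

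To prove it, let $\bar e$ be the limiting frequencies, which are balanced, and put $v_\mu=\bar e(\mu1)-\bar e(\mu0)=\lim x_\mu/t\ge0$. We first show that
\begin{equation}
\bar e(\mu0)>0\ \Longrightarrow\ v_\mu=\max_\nu v_\nu .
\label{top}
\end{equation}
In the setting of Result 1 this follows from Eq.~(\ref{cap}), which did not use the initial history and allows outcome 0 only at a largest component of $x$.

For unconnected agents with two strategies $\xi,\xi'$, put $\tau=\xi-\xi'$ and $Z_\mu=\sum_{\lambda\ne\mu}\tau_\lambda x_\lambda$. Conditioning on whether the strategies agree at $\mu$ gives
\[
\Pr(|Z_\mu|<x_\mu)\le4f_\mu(x)-2\le\Pr(|Z_\mu|\le x_\mu).
\]
Suppose $v_\nu=a>b=v_\mu$, and let $Z=\sum_{\lambda\ne\mu,\nu}\tau_\lambda v_\lambda$. At all late times, averaging over $\tau_\nu$ and $\tau_\mu$ respectively,
\begin{align*}
8f_\mu-4&\le\Pr(|Z|\le b)+\Pr(a-b\le Z\le a+b),\\
8f_\nu-4&\ge\Pr(|Z|<a)+\Pr(b-a<Z<a+b).
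\end{align*}
The second right-hand side minus the first is at least $\Pr(Z=0)-\Pr(Z=a+b)$. This is nonnegative by the Cauchy--Schwarz inequality, since $Z$ is a difference of two independent, identically distributed variables. Now $f_\nu<\ell$ infinitely often, because $v_\nu>0$. Hence $f_\mu<\ell$ at all late times, and Eq.~(\ref{top}) follows.

If $v=0$, then $\bar e$ is stationary for the unbiased walk on the de Bruijn graph and so is uniform. Otherwise rescale $\bar e$ so that $\max v=1$, and put $\pi_\mu=\bar e(\mu0)+\bar e(\mu1)$. Equation~(\ref{top}) gives
\begin{equation}
\bar e(\mu0)=\tfrac12(\pi_\mu-1)_+,\quad \bar e(\mu1)=\pi_\mu-\tfrac12(\pi_\mu-1)_+ .
\end{equation}
Both expressions are nondecreasing in $\pi_\mu$, the second strictly. The balanced weights $e'=(\theta-\zeta)_+$ satisfy the same relations with their own $\pi'$. Choose $\theta$ so that $\pi'=\pi$ at $1^m$, and let $D=\{\mu:\pi_\mu>\pi'_\mu\}$. Then $\bar e-e'$ is nonnegative on words leaving $D$ and nonpositive on words entering $D$. Being balanced, it vanishes on both. But it is positive on $\mu1$ for each $\mu\in D$, so outcome 1 never leads out of $D$. A nonempty $D$ would thus contain $1^m$, contrary to the choice of $\theta$. Exchanging $\bar e$ and $e'$ gives $\pi=\pi'$, and hence $\bar e=e'$.

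In conclusion, the Intermediate States of a well-connected B-A-R population form a hierarchy of $2^m-1$ cycles, all governed by one linear law and selected by the single ratio $\ln[N/(N-L)]/Np$. In each of them almost every agent has the same success-rate, so the links and resource needed for a given level of shared success can be calculated to leading order. The remaining intervals at finite connectivity, and the boundaries for other initial histories, are still open.

\end{document}
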